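\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Extension problem for contracting maps in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Clen}{C_{\mathrm{len}}}
\newcommand{\CLip}{C_{\mathrm{Lip}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\maketitle

\begin{abstract}
For $C<1$, we show that a $C$-Lipschitz map from a subset of a manifold of curvature $\geq -1$ to a CAT$(-1)$ space has a $\sqrt{C}$-Lipschitz extension, which proves two conjectures of Gu\'eritaud. The construction respects arbitrary group actions, and gives the optimal constant for the equivariant problem in every dimension.
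\end{abstract}

\section{Introduction}

Let $X$ be a complete connected Riemannian manifold of dimension $n\geq 2$ with sectional curvature $\geq -1$. Let $Y$ be a complete CAT$(-1)$ space, for instance a Hadamard manifold with sectional curvature $\leq -1$. A map is called \textbf{contracting} if it is $C$-Lipschitz for some $C<1$. We ask how much of the contraction survives when a map from a subset of $X$ to $Y$ is extended to all of $X$.

We allow a group $\Gamma$ to act by isometries on both spaces, and call a map \textbf{equivariant} if it commutes with the actions. The group may be trivial, and it need not be discrete or finitely generated. Put
\[
\sigma_n(C)=
\begin{cases}
\sqrt{C(C+n-1)/n}, & 0<C\leq 1,\\
C, & C\geq 1,
\end{cases}
\]
so that $C<\sigma_n(C)<\sqrt{C}<1$ whenever $C<1$. The answer reads as follows.

\begin{thm}\label{Main}
Let $A\subset X$ be a nonempty $\Gamma$-invariant subset. Then every equivariant $C$-Lipschitz map $f:A\to Y$ has an equivariant $\sigma_n(C)$-Lipschitz extension $u:X\to Y$. In particular $u$ is $\sqrt{C}$-Lipschitz if $C<1$.

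For each $n$ and $C<1$, no smaller constant than $\sigma_n(C)$ has this property. Among bounds independent of the dimension, $\sqrt{C}$ is optimal even when $X$ and $Y$ are finite dimensional real hyperbolic spaces.
\end{thm}

For $C\geq 1$ and trivial $\Gamma$ this is the curved version of Kirszbraun's theorem \cite{Kirszbraun}, due to Valentine \cite{Valentine} and Lang and Schroeder \cite{LangSchroeder}. Applied to a contracting map, their theorem only gives a $1$-Lipschitz extension. Gu\'eritaud and Kassel \cite[Appendix C]{GK} asked for a bound $C'<1$ in terms of $C$ in hyperbolic space. Gu\'eritaud \cite{Gueritaud} obtained one for Hadamard manifolds $X, Y$, with $C'$ depending also on their dimensions and on a lower curvature bound for $Y$. At the end of that paper he made two conjectures: that $C'$ can be chosen to depend on $C$ alone, and more strongly that $C'=C^\alpha$ works for a universal $\alpha>0$. He also suggested an equivariant version. Theorem \ref{Main} proves these statements with $\alpha=1/2$. Bounds of the shape $\text{const}\cdot C$ are known under extra hypotheses on $Y$ \cite{LPS}, but their constants depend on $Y$, and they preserve contraction only for small $C$.

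Equivariant contracting maps matter because they govern proper actions on the group $\mathrm{SO}(n,1)$, and in particular complete anti-de Sitter $3$-manifolds \cite{Kassel}\cite{GK}. There one wants to detect them from the \textbf{translation lengths} $\ell_X(\gamma)=\lim_k d(x,\gamma^kx)/k$ and $\ell_Y(\gamma)$. Let $\Clen$ be the infimum of all $C$ with $\ell_Y\leq C\ell_X$ on $\Gamma$, and let $\CLip$ be the infimum of the Lipschitz constants of equivariant maps $X\to Y$. The action on $Y$ is \textbf{non-elementary} if it contains two hyperbolic isometries with no common fixed point at infinity.

\begin{thm}\label{Length}
If the action on $Y$ is non-elementary and $\Clen<\infty$, then
\[
\Clen\leq \CLip\leq \sigma_n(\Clen).
\]
In particular $\CLip=\Clen$ when $\Clen\geq 1$. The upper bound is attained for every $n$ and every value of $\Clen$ in $(0,1)$.
\end{thm}

The equality $\CLip=\Clen$ was discovered by Thurston \cite{Thurston} for pairs of hyperbolic structures on a surface. For real hyperbolic spaces and geometrically finite actions on $X$, the equality in the range $\Clen\geq 1$ and the implication $\Clen<1\Rightarrow \CLip<1$ are due to Kassel \cite{Kassel} and Gu\'eritaud and Kassel \cite{GK}, by an analysis of maximally stretched laminations. Theorem \ref{Length} removes the finiteness hypothesis and turns the implication into a sharp inequality.

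Our geometric viewpoint comes from Yang Li's work \cite{Li} on maximal graphs in $\R^{n,m}$, which builds on Bartnik and Simon \cite{BartnikSimon}. Think of $X\times Y$ with the indefinite metric $g_X-g_Y$. Given an apex $(\xi,\eta)$, write $r=d(\xi,\cdot)$ and $w=d(\eta,\cdot)$, so the light cone is $\{w=r\}$. The task is to fill in uniformly acausal data by a graph which stays uniformly away from null directions. Li does this in any codimension by means of barriers $\{w=f(r)\}$, whose profile solves an ODE in which the codimension does not appear. He slides a one-parameter family of them until it touches the graph, and applies a trace inequality at the contact. Our argument resembles this scheme, with three differences:
\begin{itemize}
\item The profile must reflect the curvature, since the cones $\{w=Cr\}$ are not barriers. Indeed, send the vertices of an equilateral triangle of circumradius $r$ in $\Hyp^2$ to those of one with circumradius $w<r$. The ratio of the sides is less than $w/r$, yet every extension stretches some radius by at least $w/r$ (\cf \cite{GK}).
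\item The trace over a tangent plane is replaced by a weighted sum over the contact points. A balancing condition on these weights takes the place of zero mean curvature, so no smoothness of $A$ or $Y$ is needed.
\item The comparison principle improves the parameter of the barrier from $K$ to $\sqrt{K}$. This drives an iteration which moves the whole graph at once, and so respects all symmetries.
\end{itemize}

\begin{rmk}
Other ingredients also have a history. Optimising the apex goes back to Kirszbraun, and nonlinear moduli of continuity were used in Hilbert space by Gr\"unbaum and Zarantonello \cite{GZ} and Minty \cite{Minty}. Our profile is the distance function of the embedding $\Hyp^n\to\Hyp^\infty$ studied by Monod and Py \cite{MonodPy}, where the number $\sigma_n(C)$ already occurs. We reprove the facts we need about it.
\end{rmk}

\begin{rmk}
Our extremal examples use infinite groups. We do not determine the best constant when $\Gamma$ is trivial.
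\end{rmk}

\begin{Notation}
All distances are written $d$. We regard $\Hyp^n$ as the upper sheet of $\{\langle p,p\rangle=-1\}$ in $\R^{n,1}=\R^n\oplus\R$, with base point $o=(0,1)$. The rotation invariant probability measure on $S^{n-1}$ is $d\omega$. We often use $\cosh(a+b)\leq e^b\cosh a$ for $a,b\geq 0$. For basic facts on CAT$(-1)$ spaces see \cite{BH}.
\end{Notation}

\section{Barrier construction and comparison principle}

If $C>1$, then multiplying the distance on $X$ by $C$ preserves the curvature bound and reduces all our existence statements to $C=1$. We therefore fix $0<C\leq 1$.

\subsection{Comparison hypersurfaces}

For $p\in\Hyp^n$ and $\omega\in S^{n-1}$, let $P(p,\omega)=-\langle p,(\omega,1)\rangle>0$. The average of $P^C$ over $\omega$ depends only on $r=d(o,p)$, and equals
\[
\varphi(r)=\int_{S^{n-1}}(\cosh r-\omega_1\sinh r)^C\,d\omega .
\]
As a function of $p$ we have $\Delta P=nP$ and $|\nabla P|=P$, hence $\Delta P^C=C(C+n-1)P^C$. So $\varphi$ is the smooth even solution of
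\begin{equation}\label{ODE}
(\sinh r)^{1-n}\frac{d}{dr}\big((\sinh r)^{n-1}\varphi'\big)=C(C+n-1)\varphi,\qquad \varphi(0)=1.
\end{equation}

\begin{lem}\label{profile}
The function $\varphi$ is increasing on $[0,\infty)$, and for $r,a\geq 0$,
\[
\cosh(Cr)\leq\varphi(r),\qquad \varphi(r+a)\leq e^{Ca}\varphi(r).
\]
Moreover $\varphi(r)=1+\frac12\sigma_n(C)^2r^2+O(r^4)$ as $r\to 0$.
\end{lem}

\begin{proof}
Monotonicity and the Taylor expansion follow from (\ref{ODE}). The function
\[
s\mapsto \tfrac12(\cosh r+s\sinh r)^C+\tfrac12(\cosh r-s\sinh r)^C
\]
is concave on $[-1,1]$, and equals $\cosh(Cr)$ at both ends. Averaging over $s=\omega_1$ gives the first inequality. Finally $|\sinh r-\omega_1\cosh r|\leq \cosh r-\omega_1\sinh r$, so $\varphi'\leq C\varphi$.
\end{proof}

The \textbf{comparison hypersurface} with apex $(\xi,\eta)\in X\times Y$ and parameter $K$ is
\[
\{\cosh w=K\varphi(r)\}\subset X\times Y .
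\]
We say a nonempty set $S\subset X\times Y$ is \textbf{$K$-confined} if it lies in the region $\{\cosh w\leq K\varphi(r)\}$ for every apex in $S$, namely
\begin{equation}\label{confined}
\cosh d(y,y')\leq K\varphi(d(x,x')),\qquad \forall (x,y),(x',y')\in S.
\end{equation}
A map is $K$-confined if its graph is.

\begin{lem}\label{sandwich}
A $C$-Lipschitz map on a subset of $X$ is $1$-confined. A $1$-confined map defined on all of $X$ is $\sigma_n(C)$-Lipschitz.
\end{lem}

\begin{proof}
The first claim is $\cosh(Cr)\leq\varphi(r)$. For the second, the Taylor expansion shows that points at distance $r$ have images at distance at most $\sigma_n(C)r+o(r)$, uniformly on $X$. Now subdivide a minimizing geodesic into short pieces.
\end{proof}

Thus it suffices to extend $1$-confined maps to $1$-confined maps. The curvature of $X$ enters only through the next lemma, which plays the part of the mean curvature bound for barriers in \cite[Section 3.1]{Li}.

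\begin{lem}\label{trace}
(\textbf{Trace inequality}) For $\xi,x_1,\ldots,x_k\in X$ and $q_1,\ldots,q_k\geq 0$,
\[
\sum_{i,j}q_iq_j\,\varphi(d(x_i,x_j))\leq\Big(\sum_i q_i\,\varphi(d(\xi,x_i))\Big)^2 .
\]
If $X=\Hyp^n$, this holds for all real $q_i$.
\end{lem}

\begin{proof}
First let $X=\Hyp^n$ and $\xi=o$ (\cf \cite{MonodPy}). We use the change of variables formula for M\"obius maps in the following form: if $H$ is continuous and homogeneous of degree $1-n$ on the future light cone of $\R^{n,1}$, then $\int H(\omega,1)d\omega$ is unchanged when $H$ is composed with an isometry of $\Hyp^n$.

Define measures $d\mu_p=P(p,\omega)^{1-n-C}d\omega$, so $d\mu_o=d\omega$. By invariance, $\int P(p',\omega)^Cd\mu_p$ depends only on $d(p,p')$, and taking $p=o$ identifies it as $\varphi(d(p,p'))$. Taking $p'=o$ then shows that $\mu_p$ has mass $\varphi(d(o,p))$.

Next consider the bilinear form on signed measures
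\[
B(\mu,\nu)=c\iint(1-\omega\cdot\omega')^C\,d\mu(\omega)\,d\nu(\omega'),
\]
where $c>0$ is chosen so that $B(\mu_o,\nu)$ is the mass of $\nu$. Since $1-\omega\cdot\omega'=-\langle(\omega,1),(\omega',1)\rangle$, invariance in each variable shows that $B(\mu_p,\mu_{p'})$ depends only on $d(p,p')$. Taking $p=o$ gives
\[
B(\mu_p,\mu_{p'})=\varphi(d(p,p')).
\]
As $0<C\leq1$, we have $(1-s)^C=1-\sum_{l\geq1}a_ls^l$ uniformly on $[-1,1]$, with $a_l\geq 0$. Also $\iint(\omega\cdot\omega')^ld\mu\, d\mu=|\int\omega^{\otimes l}d\mu|^2\geq 0$. Hence $B(\mu,\mu)\leq0$ whenever $\mu$ has mass zero. Apply this to $\mu=\sum q_i\mu_{x_i}-m\mu_o$ with $m=\sum q_i\varphi(d(o,x_i))$, to obtain
\[
0\geq B(\mu,\mu)=\sum_{i,j}q_iq_j\,\varphi(d(x_i,x_j))-m^2 .
\]

For general $X$, write $x_i=\exp_\xi v_i$ with $|v_i|=d(\xi,x_i)$. Identify $T_\xi X$ isometrically with $T_o\Hyp^n$, and put $p_i=\exp_ov_i$. Then $d(o,p_i)=d(\xi,x_i)$, and Toponogov's hinge comparison gives $d(x_i,x_j)\leq d(p_i,p_j)$. Since $\varphi$ is increasing and $q_i\geq0$, the claim follows from the hyperbolic case.
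\end{proof}

\subsection{Comparison principle}

Call a positive function $G$ on $Y$ \textbf{cosh-convex} if along every unit speed geodesic $(y_s)_{0\leq s\leq D}$,
\begin{equation}\label{coshconvex}
G(y_s)\sinh D\leq G(y_0)\sinh(D-s)+G(y_D)\sinh s .
\end{equation}
The CAT$(-1)$ condition says that $\cosh d(\cdot,y)$ is cosh-convex for every $y$. The property passes to positive linear combinations, and to suprema when they are finite. It implies ordinary convexity along geodesics.

\begin{lem}\label{minimum}
A continuous cosh-convex function $G$ with $\inf G>0$ has a unique minimum point $\eta$, and $G(z)\geq G(\eta)\cosh d(z,\eta)$ for all $z\in Y$.
\end{lem}

\begin{proof}
At the midpoint of $y$ and $y'$, (\ref{coshconvex}) gives
\[
2\cosh(d(y,y')/2)\inf G\leq G(y)+G(y').
\]
So minimizing sequences are Cauchy, and there is a unique minimum point $\eta$. On the geodesic from $\eta$ to $z$ we have $G(\eta)\sinh D\leq G(\eta)\sinh(D-s)+G(z)\sinh s$, with equality at $s=0$. Differentiating there proves the inequality.
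\end{proof}

Let $S$ be $K$-confined. Given any apex $(\xi,\eta)$, we lower the parameter of the comparison hypersurface for as long as it encloses $S$. The critical value is
\[
M_\xi(\eta)=\sup_{(x,y)\in S}\frac{\cosh d(\eta,y)}{\varphi(d(\xi,x))}.
\]
By Lemma \ref{profile},
\begin{equation}\label{Harnack}
M_\xi(\eta)\leq e^{Cd(\xi,\xi')+d(\eta,\eta')}M_{\xi'}(\eta').
\end{equation}
Taking $(\xi',\eta')\in S$ shows that $M_\xi$ is finite. It is continuous, cosh-convex and bounded below by a positive constant. We denote its minimum point by $c_S(\xi)$, and call $c_S:X\to Y$ the \textbf{centre map} of $S$. By uniqueness, $c_S$ is equivariant if $S$ is invariant under the diagonal action of $\Gamma$.

\begin{prop}\label{comparison}
(\textbf{Comparison principle}) If $S$ is $K$-confined, then for all $\xi\in X$ and $(x,y)\in S$,
\[
\cosh d(c_S(\xi),y)\leq\sqrt{K}\,\varphi(d(\xi,x)).
\]
\end{prop}

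\begin{proof}
We must show that $m=\min M_\xi$ is at most $\sqrt K$. Suppose first that $S=\{(x_i,y_i)\}_{i=1}^k$ is finite, and write $\eta=c_S(\xi)$ and $\varphi_i=\varphi(d(\xi,x_i))$. The set
\[
E=\{v\in\R^k:\ \text{there is } z\in Y \text{ with } v_i\geq \cosh d(z,y_i)/\varphi_i \text{ for all } i\}
\]
is convex, because each $\cosh d(\cdot,y_i)$ is convex. It is disjoint from the open orthant $\{v: v_i<m \text{ for all } i\}$. A separating hyperplane gives $a_i\geq0$ with $\sum a_i=1$ and $\sum a_iv_i\geq m$ on $E$. Put $q_i=a_i/\varphi_i$ and
\[
G(z)=\sum_i q_i\cosh d(z,y_i).
\]
Then $G\geq m$ everywhere, while $G(\eta)\leq M_\xi(\eta)=m$. So $\eta$ minimizes $G$, and the weights are carried by the contact points. This is the balancing condition. Lemma \ref{minimum} now yields
\[
\sum_{i,j}q_iq_j\cosh d(y_i,y_j)=\sum_jq_jG(y_j)\geq m\sum_jq_j\cosh d(y_j,\eta)=m^2 .
\]
By (\ref{confined}) and Lemma \ref{trace}, the left side is at most $K(\sum q_i\varphi_i)^2=K$.

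For general $S$, let $\eta_F$ and $m_F\leq\sqrt K$ be the minimum point and value for a nonempty finite subset $F\subset S$. If $F\subset F'$, then Lemma \ref{minimum} gives $m_F\cosh d(\eta_F,\eta_{F'})\leq m_{F'}$. Thus the net $m_F$ increases to a finite limit, and the net $\eta_F$ is Cauchy. Its limit $\eta$ satisfies $M_\xi(\eta)\leq\sqrt K$.
\end{proof}

\section{Iteration and existence of extension}

\subsection{Improving the confinement}

The centre map provides a first approximate solution.

\begin{lem}\label{start}
If $S$ is $K$-confined for some $K$, then $c_S$ is $2$-confined.
\end{lem}

\begin{proof}
Take $\xi,\xi'\in X$ at distance $r$, with $m=\min M_\xi$ and $m'=\min M_{\xi'}$. We may assume $m'\leq m$. By Lemma \ref{minimum} and (\ref{Harnack}),
\[
m\cosh d(c_S(\xi),c_S(\xi'))\leq M_\xi(c_S(\xi'))\leq e^{Cr}m'.
\]
It remains to note that $e^{Cr}\leq2\cosh(Cr)\leq2\varphi(r)$.
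\end{proof}

We improve a map by moving it a little towards its own centre map.

\begin{lem}\label{improve}
Let $A\subset X$ be invariant, possibly empty, and let $0<s\leq1$. Suppose $u:X\to Y$ is equivariant and $(1+s^2)$-confined, and that (\ref{confined}) holds with $K=1$ for the graph of $u|_A$. Then there is an equivariant $(1+s^2-s^3/24)$-confined map $\tilde u:X\to Y$ with
\[
\tilde u|_A=u|_A,\qquad \sup_X d(u,\tilde u)\leq s^2/6 .
\]
\end{lem}

\begin{proof}
Put $K=1+s^2$, and let $c$ be the centre map of the graph of $u$. For $x,x'\in X$ abbreviate $\varphi=\varphi(d(x,x'))$. Proposition \ref{comparison} gives
\begin{equation}\label{mixed}
\cosh d(c(x),u(x'))\leq\sqrt K\varphi .
\end{equation}
On the diagonal this says that $D=d(c(x'),u(x'))$ satisfies $\sinh D\leq s$. So $D\leq s$ and $e^D\leq\sqrt K+s$, whence
\begin{equation}\label{pure}
\cosh d(c(x),c(x'))\leq e^D\cosh d(c(x),u(x'))\leq(K+s\sqrt K)\varphi .
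\end{equation}

Let $\epsilon=s/6$. Set $\tilde u=u$ on $A$. For $x\notin A$, let $\tilde u(x)$ be the point a fraction $\epsilon$ of the way along the geodesic from $u(x)$ to $c(x)$. This map is equivariant, and $d(u,\tilde u)\leq s^2/6$. To estimate $Q=\cosh d(\tilde u(x),\tilde u(x'))/\varphi$, we use the convexity of $\cosh d$ in each variable, together with
\[
K-\sqrt K=\frac{s^2\sqrt K}{\sqrt K+1}\geq\frac{s^2}{2}.
\]
\begin{itemize}
\item If $x,x'\in A$, then $Q\leq1\leq K-s^3/24$.
\item If exactly one of them lies in $A$, then (\ref{mixed}) gives
\[
Q\leq(1-\epsilon)K+\epsilon\sqrt K\leq K-s^3/12 .
\]
\item If neither lies in $A$, then (\ref{mixed}) and (\ref{pure}) give
\[
\begin{split}
Q&\leq(1-\epsilon)^2K+2\epsilon(1-\epsilon)\sqrt K+\epsilon^2(K+s\sqrt K)\\
&=K-2\epsilon(1-\epsilon)(K-\sqrt K)+\epsilon^2s\sqrt K\\
&\leq K-\frac{s^3}{12}+\frac{\sqrt2\,s^3}{36}\leq K-\frac{s^3}{24}.
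\end{split}
\]
\end{itemize}
This covers all pairs.
\end{proof}

\subsection{Existence theorem}

\begin{thm}\label{existence}
(\textbf{Existence}) Let $S\subset X\times Y$ be nonempty and $\Gamma$-invariant, and suppose that for some $b\geq0$,
\[
d(y,y')\leq Cd(x,x')+b,\qquad\forall(x,y),(x',y')\in S .
\]
Then there is an equivariant $\sigma_n(C)$-Lipschitz map $u:X\to Y$ with $d(u(x),y)\leq b/2+9$ for all $(x,y)\in S$. If $b=0$, we can arrange $u(x)=y$ for all $(x,y)\in S$.
\end{thm}

\begin{proof}
By Lemma \ref{profile} the set $S$ is $e^b$-confined. The map $u_0=c_S$ is equivariant, and $2$-confined by Lemma \ref{start}. For $(x,y)\in S$, Proposition \ref{comparison} gives $\cosh d(u_0(x),y)\leq e^{b/2}$, so $d(u_0(x),y)\leq b/2+\log2$.

If $b=0$, the same inequality shows that $S$ is the graph of $u_0$ over an invariant set $A$, on which $u_0$ is $1$-confined. If $b>0$, take $A=\emptyset$.

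Define $s_0=1$ and $s_{k+1}^2=s_k^2-s_k^3/24$, so that $s_k$ decreases to $0$. Lemma \ref{improve} produces equivariant $(1+s_k^2)$-confined maps $u_k$, all equal on $A$. Since
\[
s_k-s_{k+1}=\frac{s_k^3}{24(s_k+s_{k+1})}\geq\frac{s_k^2}{48},
\]
we have $d(u_k,u_{k+1})\leq 8(s_k-s_{k+1})$. Hence $u_k$ converges uniformly to an equivariant map $u$, with $d(u,u_0)\leq8$ and $u=u_0$ on $A$. The limit is $1$-confined, so it is $\sigma_n(C)$-Lipschitz by Lemma \ref{sandwich}.
\end{proof}

Taking $S$ to be the graph of $f$ proves the existence part of Theorem \ref{Main}.

\subsection{Translation lengths}

We turn to the inequalities in Theorem \ref{Length}. Fix $y\in Y$, and write $(p|q)=\frac12(d(y,p)+d(y,q)-d(p,q))$ and $\|g\|=d(y,gy)$. There is a universal $\delta$ such that, in any CAT$(-1)$ space and for any base point,
\begin{equation}\label{hyperbolic}
(p|q)\geq\min\{(p|z),(z|q)\}-\delta .
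\end{equation}
The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{chain}
(\cf \cite{Gromov}) Suppose $a>0$, and the points $z_0,z_1,\ldots$ of a CAT$(-1)$ space satisfy
\[
d(z_{i-1},z_{i+1})\geq\max\{d(z_{i-1},z_i),d(z_i,z_{i+1})\}+2\delta+a .
\]
Then $d(z_0,z_i)\geq(i-1)a$.
\end{lem}

\begin{proof}
Put $d_i=d(z_0,z_i)$. The four point form of (\ref{hyperbolic}) gives
\[
d_i+d(z_{i-1},z_{i+1})\leq\max\{d_{i-1}+d(z_i,z_{i+1}),\ d_{i+1}+d(z_{i-1},z_i)\}+2\delta ,
\]
so $d_i+a\leq\max\{d_{i-1},d_{i+1}\}$. As $d_1\geq d_0$, induction gives $d_{i+1}\geq d_i+a$ for $i\geq1$.
\end{proof}

Applying this to $z_i=h^iy$, we find that every isometry $h$ satisfies
\begin{equation}\label{translation}
\ell_Y(h)\geq \|h^2\|-\|h\|-2\delta=\|h\|-2(hy|h^{-1}y)-2\delta .
\end{equation}

\begin{lem}\label{AMS}
(\cf \cite{AMS}) If the action on $Y$ is non-elementary, there are $g_1,g_2,g_3\in\Gamma$ and $b_0\geq0$ such that $\|\gamma\|\leq\max_i\ell_Y(g_i\gamma)+b_0$ for all $\gamma\in\Gamma$.
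\end{lem}

\begin{proof}
Take hyperbolic elements $\alpha,\beta$ with four distinct fixed points at infinity, and put $(g_1,g_2,g_3)=(\alpha^N,\alpha^{-N},\beta^N)$. For $i\neq j$, the products $(g_iy|g_jy)$ and $(g_i^{-1}y|g_j^{-1}y)$ are bounded by some $\kappa$ independent of $N$. Fix $N$ so large that $\|g_i\|>2\kappa+3\delta$ for all $i$.

Given $\gamma$, let $p=\gamma y$ and $q=\gamma^{-1}y$. By (\ref{hyperbolic}), each of the inequalities
\[
(p|g_i^{-1}y)\leq\kappa+\delta,\qquad(q|g_iy)\leq\kappa+\delta
\]
fails for at most one $i$. Choose $g=g_i$ satisfying both. Then
\[
(gp|gy)=\|g\|-(p|g^{-1}y)>\kappa+2\delta,
\]
so (\ref{hyperbolic}) forces $(gp|q)\leq\kappa+2\delta$. For $h=g\gamma$ we have $hy=gp$ and $d(h^{-1}y,q)=\|g\|$. Hence $(hy|h^{-1}y)\leq\kappa+2\delta+\|g\|$, and (\ref{translation}) gives $\ell_Y(h)\geq\|\gamma\|-3\|g\|-2\kappa-6\delta$.
\end{proof}

\begin{proof}
(Inequalities in Theorem \ref{Length}) An equivariant $L$-Lipschitz map forces $\ell_Y\leq L\ell_X$, so $\Clen\leq\CLip$. Conversely put $C=\Clen$, which is positive because some element is hyperbolic on $Y$. After rescaling we may assume $C\leq 1$. Fix $x\in X$. By Lemma \ref{AMS},
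\[
d(y,\gamma y)\leq C\max_i\ell_X(g_i\gamma)+b_0\leq Cd(x,\gamma x)+C\max_id(x,g_ix)+b_0 .
\]
So Theorem \ref{existence} applies to the orbit $S=\{(\gamma x,\gamma y):\gamma\in\Gamma\}$.
\end{proof}

\begin{rmk}
Let $\Gamma\backslash\Hyp^2$ be a closed oriented surface of genus $g$, and let $\rho:\Gamma\to\mathrm{PSL}(2,\R)$ be non-elementary with $\Clen<1$. Integrating the Jacobian of $u$ bounds the Euler number:
\[
|e(\rho)|\leq(g-1)\,\Clen(\Clen+1).
\]
This refines the Milnor--Wood inequality in terms of the length spectrum.
\end{rmk}

\section{Optimality of the constants}

\subsection{Fixed dimension}

The extremal example is the embedding of Monod and Py \cite{MonodPy}. Let $C<1$. By Lemma \ref{trace} with real weights, there are a Hilbert space $\mathcal H$ and a map $\psi:\Hyp^n\to\mathcal H$ with dense span, such that
\[
\psi(p)\cdot\psi(p')=\varphi(d(o,p))\,\varphi(d(o,p'))-\varphi(d(p,p')).
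\]
The hyperboloid $\Hyp^\infty$ in the Lorentzian space $\mathcal H\oplus\R$ is a complete CAT$(-1)$ space. The map $\Phi(p)=(\psi(p),\varphi(d(o,p)))$ takes values in it, and
\[
\cosh d(\Phi(p),\Phi(p'))=-\langle\Phi(p),\Phi(p')\rangle=\varphi(d(p,p')).
\]
For an isometry $g$ of $\Hyp^n$, the assignment $\Phi(p)\mapsto\Phi(gp)$ preserves inner products. It induces an isometry between the Hilbert spaces $\Phi(o)^\perp$ and $\Phi(go)^\perp$, so it extends uniquely to an isometry of $\Hyp^\infty$. This defines an action for which $\Phi$ is equivariant. By Lemma \ref{profile},
\begin{equation}\label{rough}
Cd(p,p')\leq d(\Phi(p),\Phi(p'))\leq Cd(p,p')+\log2 .
\end{equation}

\begin{prop}\label{sharpn}
Let $\Gamma\backslash\Hyp^n$ be a closed hyperbolic manifold. If $u:\Hyp^n\to\Hyp^\infty$ is $\Gamma$-equivariant and $L$-Lipschitz, then $L\geq\sigma_n(C)$.
\end{prop}

\begin{proof}
Fix $r>0$. Let $\mathcal E(u)$ be the average of $\cosh d(u(p),u(\exp_prv))$ over the unit tangent bundle of $\Gamma\backslash\Hyp^n$. Along the geodesic homotopy $u_s$ from $\Phi$ to $u$, the function $\mathcal E(u_s)$ is convex. The initial velocity $V$ has bounded length and satisfies $\langle V(p),\Phi(p)\rangle=0$.

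Each function $\langle\Phi(\cdot),\Phi(p')\rangle$ is an eigenfunction of $\Delta$ with eigenvalue $C(C+n-1)$, so its spherical means solve the ODE in (\ref{ODE}). Hence the mean of $\Phi$ over the sphere of radius $r$ about $p$ is $\varphi(r)\Phi(p)$. Reversing geodesic segments preserves the Liouville measure, so the two endpoints contribute equally to the first variation. Therefore $\frac{d}{ds}\mathcal E(u_s)|_{s=0}$ is the average of $-2\varphi(r)\langle V(p),\Phi(p)\rangle$, which is zero. By convexity,
\[
\cosh(Lr)\geq \mathcal E(u)\geq \mathcal E(\Phi)=\varphi(r).
\]
Letting $r\to0$ gives $L\geq\sigma_n(C)$.
\end{proof}

By (\ref{rough}), this action of $\Gamma$ is non-elementary and has $\ell_Y=C\ell_X$. So $\Clen=C$ and $\CLip=\sigma_n(C)$, which completes the proof of Theorem \ref{Length}.

For Theorem \ref{Main}, carry out the construction with a parameter $t<C$ in place of $C$. Closed hyperbolic manifolds exist in all dimensions and have residually finite fundamental groups. We may thus assume that distinct points of $A=\Gamma o$ are at distance at least $\log2/(C-t)$. Then $\Phi|_A$ is $C$-Lipschitz by (\ref{rough}), while every equivariant extension has Lipschitz constant at least $\sigma_n(t)$. Letting $t\to C$ shows that $\sigma_n(C)$ is optimal.

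\begin{rmk}
The map $\Phi$ is harmonic and multiplies the Riemannian metric by a constant \cite{MonodPy}. Its graph is therefore a maximal spacelike graph, of infinite codimension, for the indefinite product metric. Proposition \ref{sharpn} is a counterpart of the volume maximizing property in \cite[Section 2]{Li}.
\end{rmk}

\subsection{Finite dimensional targets}

The last assertion of Theorem \ref{Main} is obtained by truncating the tree embeddings of Burger, Iozzi and Monod \cite{BIM}.

\begin{prop}
Let $C<1$ and $0<L<\sqrt C$. For some $m$, there are actions of a free group on $X=\Hyp^{m+1}$ and $Y=\Hyp^m$, and an equivariant $C$-Lipschitz map from an orbit in $X$ to $Y$, which has no equivariant $L$-Lipschitz extension.
\end{prop}

\begin{proof}
Fix $t\in(L^2,C)$. For $a>0$ define $r,w>0$ by $\cosh r=e^a$ and $\cosh w=e^{ta}$. As $a\to0$ we have $w/r\to\sqrt t>L$. So we can fix $a$, and then an integer $k\geq 2$, such that
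\begin{equation}\label{choice}
w-2\artanh(k^{-1/2})>Lr .
\end{equation}
Let $\Gamma$ be free on $k$ generators, with word length $|\cdot|$. Let $N$ be a large integer, and let $m$ be the number of edges in the ball of radius $2N$ in the Cayley tree.

\textbf{The actions.} Place the vertices $g$ of this ball in $\Hyp^m$ one at a time, each at distance $r$ from its parent, in a direction orthogonal to the span of all earlier points. By the hyperbolic Pythagoras theorem the resulting points satisfy $\cosh d(p_g,p_h)=e^{a|g^{-1}h|}$. For each generator $s$, the partially defined map $p_g\mapsto p_{sg}$ preserves distances, so it extends to an isometry of $\Hyp^m$. This defines an action of $\Gamma$ such that $x=p_1$ has $\gamma x=p_\gamma$ for $|\gamma|\leq2N$. The same construction with $ta$ in place of $a$ gives the action on $Y$, with base point $y$. For $|\gamma|\leq 2N$,
\[
a|\gamma|\leq d(x,\gamma x)\leq a|\gamma|+\log2,\qquad d(y,\gamma y)\leq ta|\gamma|+\log2 .
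\]
Cut an arbitrary reduced word into blocks of length $N$. Lemma \ref{chain} and the triangle inequality give
\[
d(x,\gamma x)\geq\Big(a-\frac{\log2+2\delta}{N}\Big)|\gamma|-O(1),\qquad d(y,\gamma y)\leq\Big(ta+\frac{\log2}{N}\Big)|\gamma|+O(1),
\]
with errors independent of $\gamma$. Since $t<C$, we can fix $N$ and $b$ so that $d(y,\gamma y)\leq Cd(x,\gamma x)+b$ for all $\gamma$. The first action is proper and $\Gamma$ is torsion free, so $d(x,\gamma x)$ has a positive lower bound for $\gamma\neq1$.

\textbf{The map.} Extend the first action to $X=\Hyp^{m+1}$, preserving each side of $\Hyp^m$. Let $x'$ be the point at height $h$ above $x$. Then
\[
\sinh\tfrac12d(x',\gamma x')=\cosh h\,\sinh\tfrac12d(x,\gamma x).
\]
For large $h$ it follows that $d(x',\gamma x')\geq d(x,\gamma x)+b/C$ for all $\gamma\neq1$. Hence $f(\gamma x')=\gamma y$ is equivariant and $C$-Lipschitz.

\textbf{The obstruction.} Let $u:X\to Y$ be any equivariant map. Put $z=u(x)$, and let $e$ be a unit vector at $y$ pointing to $z$ (any unit vector if $z=y$). The $2k$ unit vectors $e_{s^{\pm1}}$ pointing from $y$ to $s^{\pm1}y$ are orthonormal. So for some generator $s$, both $|e\cdot e_s|$ and $|e\cdot e_{s^{-1}}|$ are at most $k^{-1/2}$.

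Let $\pi$ be the nearest point projection to the line through $y$ and $sy$. The right triangle formula gives
\[
\tanh d(y,\pi z)=|e\cdot e_s|\tanh d(y,z)\leq k^{-1/2}.
\]
The same estimate for the line through $y$ and $s^{-1}y$, translated by $s$, gives $\tanh d(sy,\pi(sz))\leq k^{-1/2}$. Since $\pi$ is $1$-Lipschitz, (\ref{choice}) yields
\[
d(u(x),u(sx))=d(z,sz)\geq w-2\artanh(k^{-1/2})>L\,d(x,sx).
\]
Thus $u$ is not $L$-Lipschitz.
\end{proof}

\end{document}
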